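\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Pf}{\PP^4}
\newcommand{\barM}{\overline{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tP}{\widetilde{\cP}}
\newcommand{\tS}{\widetilde{\cS}}
\newcommand{\tX}{\widetilde{\cX}}
\newcommand{\tG}{\widetilde{\cG}}
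\newcommand{\bV}{\mathbf{V}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\pri}{\mathrm{pri}}
\newcommand{\pr}{\mathrm{pr}}

\title[The genus one hyperplane property]{A short proof of the Li--Zinger formula
for the genus one GW-invariants of quintics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Li and Zinger, the ordinary and the reduced genus one GW-invariants of a quintic
threefold differ by $1/12$ of its genus zero invariants. We derive this from the functoriality of
virtual pullbacks and one blow-up of the Picard stack, without $p$-fields, cosection localization,
or a desingularization of the moduli of stable maps.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q\subset\Pf$ be a smooth quintic threefold and $d$ a positive integer. The stack
$\barM_g(Q,d)$ of stable maps has a virtual class of dimension zero, whose degree is the
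Gromov--Witten invariant $N_g(d)_Q$. In genus zero this number can be computed on the ambient
space. Writing $(\pi,f)$ for the universal stable map, $\EE_{0,d}=\pi_*f^*\cO(5)$ is a vector
bundle on $\barM_0(\Pf,d)$, and its Euler class satisfies (see \cite{KKP})
\begin{equation}\label{hyper}
N_0(d)_Q=\int_{\barM_0(\Pf,d)}e(\EE_{0,d}).
\end{equation}
This is known as the \emph{hyperplane property}. In genus one, $h^0(f^*\cO(5))$ jumps along the
maps that contract a curve of genus one, and the formula acquires a correction term \cite{LZ,Zi2}.

\begin{theo}[Li--Zinger]\label{main}
For every smooth quintic $Q\subset\Pf$ and every $d>0$,
$$N_1(d)_Q=N_1(d)^{\red}_Q+\frac1{12}N_0(d)_Q.$$
\end{theo}

To define the reduced invariant, let the \emph{primary component} of $\barM_1(\Pf,d)$ be the closure
of the locus of maps with smooth domain. Vakil and Zinger \cite[Theorems 1.1 and 1.2]{VZ} (see also
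\cite{HL1}) construct a desingularization $\widehat\cX$ of it with two properties:
$\widehat V=\pi_*f^*\cO(5)$ is locally free of rank $5d$ on $\widehat\cX$, and each fiber of
$\widehat V$ injects into the corresponding space $H^0(C,f^*\cO(5))$.

\begin{defi}\label{def-red}
The reduced genus one invariant is $N_1(d)^{\red}_Q=\int_{\widehat\cX}e(\widehat V)$.
\end{defi}

Every proper birational model with these two properties gives the same number
(Section~\ref{s-pri}). We shall construct such a model directly, so \cite{VZ} is needed only
to match this definition.

The first proof of Theorem~\ref{main} was symplectic. Chang and Li \cite{CL2} found an algebraic
one, which Lee and Oh \cite{LO1,LO2} extended to complete intersections. These algebraic proofs
replace $\barM_1(Q,d)$ by the moduli of maps with $p$-fields \cite{CL1} and perform the sequence of
blow-ups of \cite{VZ,HL1}. They then evaluate the cosection localized Gysin map \cite{KL} on each
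component of the intrinsic normal cone. Coates and Manolache \cite{CM} treat all projective
Calabi--Yau threefolds without $p$-fields. They start from the same blow-ups and make further ones,
in order to extend the functoriality of virtual classes to the inclusion
$\barM_1(Q,d)\subset\barM_1(\Pf,d)$, whose obstruction theory is not perfect.

The proof below is written for the quintic only. All its obstruction theories are perfect,
and it never has to determine the components of a normal cone.

\medskip

Here is the plan. Let $\cP$ be the stack of genus one curves $C$ with a line bundle $L$ of degree
$d$, and let $\cS_5$ be the stack of triples $(C,L,v)$ with $v\in H^0(L^5)$. The equation $W$ of
$Q$ defines a morphism
$$W:\barM_1(\Pf,d)\longrightarrow\cS_5,\qquad (C,L,u_1,\dots,u_5)\longmapsto (C,L,W(u)).$$
Since $W:\A^5\setminus0\to\A^1$ is smooth, this morphism has a perfect obstruction theory, and
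$N_1(d)_Q$ is the degree of the virtual pullback of the zero section (Section~\ref{s-sec}). So we
may replace the zero section by any rationally equivalent cycle in the linear space $\cS_5$.

In Section~\ref{s-dec} we show that $H^1(L)$ and $H^1(L^5)$ jump along the same closed substack of
$\cP$. After blowing it up, $\cS_5$ becomes a union of two vector bundles, with local equation
$wz=0$. An elementary identity of cycles then splits $N_1(d)_Q$ into an integral over the primary
component and an explicit integral over the \emph{ghost locus}, where a genus one curve is
contracted. Section~\ref{s-pri} identifies the first integral with $N_1(d)^{\red}_Q$.
Section~\ref{s-many} shows that ghosts with several rational tails contribute nothing, and
Section~\ref{s-one} shows that those with one tail contribute $\frac1{12}N_0(d)_Q$.

\medskip

Several ingredients are borrowed. Moduli of sections over $\cP$ are used in this way in \cite{CL1}.
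Regarding a smooth divisor as a smooth map to $[\A^1/\Gm]$ is a device from relative
Gromov--Witten theory \cite{ACW}, and $\barM_1(Q,d)$ is treated as the zero locus of a section of
$R\pi_*L^5$ in \cite{OT}. Blowing up the jumping locus of a complex is the method of \cite{HL2},
carried out on the Picard stack in \cite{CMMP}. Proposition~\ref{jump}, which we prove directly,
is a version on $\cP$ of the local structure results of \cite{Zi1,HL1}. The dimension count in
Section~\ref{s-many} and the reduction to one fiber in Section~\ref{s-one} follow \cite{CL2}.
Finally, the introduction to the 2012 preprint of \cite{CL2} describes an unfinished plan to enlarge
the primary component to a stack that contains $\barM_1(Q,d)$, has a perfect obstruction theory, and
satisfies the hyperplane property. The stack $W^{-1}(\bV_5)$, in the notation of
Section~\ref{s-dec}, plays that role here.

\section{Moduli of sections and virtual pullbacks}\label{s-sec}

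We work over $\CC$, with Kresch's Chow groups \cite{Kr} with rational coefficients. They are used
only for stacks of finite type with affine stabilizers. Every universal curve is denoted by $\pi$,
and pullbacks of bundles are left out of the notation. We write $L^k$ for a tensor power and
$\{\alpha\}_r$ for the part of degree $r$ of a series $\alpha$ in Chern classes.

Put $\cX=\barM_1(\Pf,d)$. Consider the stack of pairs $(C,L)$, where $C$ is a connected nodal curve
of arithmetic genus one and $L$ is a line bundle of degree $d$. It is smooth and irreducible of
dimension zero, and the locus where $C$ is smooth is dense. The stack $\cX$ maps to it by
$L=f^*\cO(1)$. Let $\cP$ be an open neighborhood of the image, of finite type, on which
$\omega_C\otimes L^3$ is ample. Its stabilizers are affine. We are free to shrink $\cP$ around the
image of $\cX$.

Let $U$ be a smooth, invariant, locally closed subvariety of a representation of $\Gm$. We denote by
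$\cS(U)$ the stack of triples $(C,L,u)$, where $(C,L)\in\cP$ and $u$ is a section of the
$U$-bundle associated with $L$. Thus $\cS(\mathrm{pt})=\cP$ and $\cS(\A^5\setminus0)=\cX$. For
$U=\A^1$ with weight $k$ we get
$$\cS_k=\{(C,L,v)\mid v\in H^0(L^k)\}.$$
The stack $\cX$ is open in the fiber power $\cS_1^5=\cS(\A^5)$. We recall the standard formalism.

\begin{theo}\label{formal}
Let $g:U'\to U$ be smooth and equivariant. The induced morphism $g:\cS(U')\to\cS(U)$ has a canonical
perfect obstruction theory, with virtual tangent complex $T_g^{\vir}=R\pi_*u^*T_{U'/U}$. For every
$Y\to\cS(U)$ it defines a virtual pullback
$$g^!:A_*Y\longrightarrow A_*Y',\qquad Y'=Y\times_{\cS(U)}\cS(U'),$$
with the following properties.
\begin{enumerate}
\item It commutes with projective pushforward, flat pullback and Chern classes.
\item If $g_0:U'\times_UU_0\to U_0$ is a base change of $g$, then $g_0^!=g^!$ on stacks over
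$\cS(U_0)$.
\item If $g':U''\to U'$ is also smooth and equivariant, then $(g\circ g')^!=(g')^!\circ g^!$.
\end{enumerate}
\end{theo}

The obstruction theory is constructed in \cite[Proposition 2.5]{CL1} and \cite{We}. Its
compatibility with base change and composition is proved in \cite[Appendix A]{CJW}. The
properties of $g^!$ are then those of \cite[Section 4]{Ma}. We shall evaluate $g^!$ only by the
usual excess formula.

\begin{lemm}\label{excess}
In Theorem~\ref{formal}, suppose that $Y$ has pure dimension and that $Y'\to Y$ is a local complete
intersection (lci) morphism, with tangent complex $T_{Y'/Y}$. Then $g^![Y]=e(F)\cap[Y']$, where $F$
is a vector bundle of $K$-theory class $T_{Y'/Y}-T^{\vir}_g$.
\end{lemm}

\begin{proof}
Both complexes are perfect of amplitude $[0,1]$. By the definition of an obstruction theory, the cone
of $T_{Y'/Y}\to T_g^{\vir}$ is therefore $F[-1]$ for a vector bundle $F$. The normal cone of
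$Y'\to Y$ is all of $h^1/h^0(T_{Y'/Y})$. This is the kernel of the surjection
$h^1/h^0(T^{\vir}_g)\to F$, so its intersection with the zero section is $e(F)\cap[Y']$.
\end{proof}

Let $W$ be the equation of $Q$. As $Q$ is smooth, $dW$ vanishes only at the origin. So
$W:\A^5\setminus0\to\A^1$ is smooth, and Theorem~\ref{formal} applies to $W:\cX\to\cS_5$.

\begin{prop}\label{zero}
Embed $\cP$ in $\cS_5$ as the zero section. Then $N_1(d)_Q=\deg W^![\cP]$.
\end{prop}

\begin{proof}
Let $U_Q=W^{-1}(0)\subset\A^5\setminus0$, so that $\cS(U_Q)=\barM_1(Q,d)$. By
Theorem~\ref{formal}(1) and (2), $W^![\cP]$ is the pushforward to $\cX$ of the virtual class of
$\cS(U_Q)$ relative to $\cP$. This class equals the usual one, which is taken relative to the stack
of curves \cite[Section 4.5]{CKM}.
\end{proof}

\section{The decomposition of the virtual class}\label{s-dec}

The \emph{core} of a genus one curve $C$ is its smallest connected subcurve $E$ of arithmetic genus
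one. The rest of $C$ consists of trees of rational curves, the \emph{tails}, each meeting $E$ in one
point.

\begin{prop}\label{jump}
After shrinking $\cP$, there is a closed substack $\cZ\subset\cP$ with the following properties.
\begin{enumerate}
\item For $k=1$ and for $k=5$, the complex $R\pi_*L^k$ is locally represented by a map
$\cO^{\oplus(kd+1)}\to\cO$ whose image is the ideal of $\cZ$.
\item The points of $\cG:=\cX\times_\cP\cZ$ are the stable maps that contract the core.
\item Consider a point of $\cG$ whose domain has just two components, $E$ and $R\cong\PP^1$. Near its
image, $\cZ$ is the smooth substack of codimension two on which the node $E\cap R$ persists and $L$
is trivial on the genus one side.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(C,L)$ come from a stable map. The preimage $P=p_1+\dots+p_d$ of a general hyperplane consists
of distinct smooth points of $C$. The space $H^0(\omega_C)$ is spanned by a differential $\eta$ that
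generates $\omega_E$ on the core and is zero on the tails. Hence
$H^1(L^k)=H^0(\omega_C(-kP))^\vee$ has dimension one if the core is contracted, and is zero otherwise.

Shrink $\cP$ so that $h^1(L^k)\le1$ for $k=1,5$. Then $R\pi_*L^k$ is locally represented by a map
$\cO^{\oplus(kd+1)}\to\cO$, whose image $I_k$ is the annihilator of $R^1\pi_*L^k$. Let $\cZ$ be
defined by $I_1$; then (2) holds. For (1), after shrinking again, it suffices to prove $I_1=I_5$ at
a point $(C,L)$ where the core is contracted.

Let $S$ be the spectrum of the completed local ring of a smooth chart of $\cP$ at this point. The
curve $\cC\to S$ has regular total space. Put $\omega=\omega_{\cC/S}$, extend $\eta$ to a generator
of $\pi_*\omega$, and extend the $p_i$ to sections. Choose a section $y$ through a smooth point
$y_0$ of $C$ that lies on $E$.

\emph{Step 1: the zeros of $\eta$.} For each separating node $q$ of $C$, let $t_q\in\cO_S$ be its
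smoothing parameter. Over $(t_q=0)$ the family splits at $q$; let $\cR_q\subset\cC$ be the genus
zero side. It is a prime divisor. The section $\eta$ vanishes on it, because $\omega$ has degree $-1$
on its generic fiber. Now $\cR_q$ has degree $1$ on the component of $C$ through $q$ on the side of
the core, degree $-1$ on the other component through $q$, and degree $0$ on the rest. Hence
$\omega(-\sum_q\cR_q)$ has degree zero on every component of $C$. Its section $\eta$ is nonzero on
$E$, so it vanishes nowhere on the connected curve $C$. Thus $\operatorname{div}\eta=\sum_q\cR_q$.
In particular, on a neighborhood of $p_i$ in $\cC$,
\begin{equation}\label{eta}
\eta=m_i\cdot(\text{a generator of }\omega),\qquad
m_i=\prod_{q\text{ between $E$ and $p_i$}}t_q\ \in\cO_S.
\end{equation}

\emph{Step 2: the line bundle.} The bundle $\Lambda=L(-P)$ is trivial on $C$. The Abel map
$x\mapsto\cO(x-y)$ to the relative Picard space is \'etale at $y_0$, since its derivative is dual to
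the isomorphism $H^0(\omega_C)\to\omega_C|_{y_0}$. Therefore $\Lambda^k\cong\cO(x_k-y)$ for a section
$x_k$ through $y_0$, and $(x_k=y)\subset S$ is the subscheme over which $\Lambda^k$ is trivial.
Multiplication by $k$ is \'etale on the Picard space, so this subscheme does not depend on $k\ge1$.
Let $j\in\cO_S$ be its equation.

\emph{Step 3: the ideal.} Since $L^k\cong\cO(kP+x_k-y)$, there is an exact sequence
$$0\longrightarrow\omega\otimes L^{-k}\longrightarrow\omega(y)\longrightarrow
\omega(y)|_{kP+x_k}\longrightarrow0.$$
We have $R\pi_*\omega(y)=\cO_S\cdot\eta$. By Serre duality, $R\pi_*L^k$ is thus represented by the
transpose of the restriction map $\cO_S\cdot\eta\to\pi_*(\omega(y)|_{kP+x_k})$, and $I_k$ is
generated by the coordinates of the image of $\eta$. By \eqref{eta}, those along $kp_i$ generate
$(m_i)$. Near $y_0$, the divisor of $\eta$ as a section of $\omega(y)$ is $y$, so the coordinate
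along $x_k$ generates $(j)$. Hence
$$I_k=(j,m_1,\dots,m_d),$$
which is independent of $k$. This proves (1). In case (3) there is one separating node $q$, and
$I_k=(j,t_q)$. Over $(t_q=0)$ the bundle $\Lambda$ is trivial exactly where $L$ is trivial on the
genus one side, and this is a smooth divisor in $(t_q=0)$. This proves (3).
\end{proof}

From now on $k\in\{1,5\}$. Over $\cZ$ the map in Proposition~\ref{jump}(1) is zero. So the family
over $\cZ$ has locally free direct images
$$K_k=\pi_*L^k\quad\text{of rank }kd+1,\qquad H_k=R^1\pi_*L^k\quad\text{of rank }1,$$
and they commute with base change. Put $h_k=c_1(H_k)$.

Let $\tP$ be the blow-up of $\cP$ along $\cZ$. It is integral, and we do not need it to be smooth.
Let $D$ be the exceptional Cartier divisor and $\delta=c_1(\cO(D))$. A tilde denotes base change to
$\tP$; in particular $\tG=\cX\times_\cP D$. If $w$ is a local equation of $D$, then locally on $\tP$
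\begin{equation}\label{diag}
R\pi_*L^k\cong[\cO\xrightarrow{\ w\ }\cO]\oplus\cO^{\oplus kd}.
\end{equation}
So the direct image $V_k=\pi_*L^k$ on $\tP$ is locally free of rank $kd$. Pushing forward
$0\to L^k(-D)\to L^k\to L^k|_D\to0$ gives an exact sequence of bundles on $D$,
\begin{equation}\label{VKH}
0\longrightarrow V_k|_D\longrightarrow K_k\longrightarrow H_k(-D)\longrightarrow0.
\end{equation}

Let $\bV_k$ be the total space of $V_k$ over $\tP$, and $\bK_k=\cS_k\times_\cP D$ the total space of
$K_k$ over $D$. By \eqref{diag}, $\tS_k$ is locally the hypersurface $(wz_0=0)$ in
$\tP\times\A^{kd+1}$, with $\bV_k=(z_0=0)$ and $\bK_k=(w=0)$. Therefore
\begin{equation}\label{two}
[\tS_k]=[\bV_k]+[\bK_k].
\end{equation}
Denote fiber powers over $\tP$ by exponents. Inside $\tS_1^5$ we have $\tG=\tX\cap\bK_1^5$, of pure
dimension $5d+4$. We define $\tX_{\pri}=\tX\cap\bV_1^5$.

The next lemma computes the virtual class of $\tX$. It is a case of the residual intersection
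formula \cite[Section 9.2]{Fu}, but an induction proves it just as quickly.

\begin{lemm}\label{ambient}
Let $\tau:\cX\to\cP$ be the projection. In $A_*\tX$ we have
$$\tau^![\tP]=[\tX_{\pri}]+\Bigl\{\frac{(1+h_1)^5}{1+\delta}\Bigr\}_4\cap[\tG].$$
\end{lemm}

\begin{proof}
Put $a_n=\{(1+h_1)^n/(1+\delta)\}_{n-1}$. Then $a_0=0$ and $a_{n+1}=(h_1-\delta)^n+h_1a_n$. We show
by induction that the virtual pullback of $[\tP]$ along $\cS_1^n\to\cP$ is
$[\bV_1^n]+a_n\cap[\bK_1^n]$. The lemma is the case $n=5$, restricted to the open substack $\tX$.

The case $n=0$ is trivial. Let $\pr:\cS_1^{n+1}\to\cS_1^n$ forget the last section. Over $\bV_1^n$,
where $w$ is not a zero divisor, $\pr$ is the projection from a hypersurface $(wz_0=0)$. It is
lci of the expected relative dimension $d$. By Lemma~\ref{excess} and \eqref{VKH},
$$\pr^![\bV_1^n]=[\bV_1^{n+1}]+[\bV_1^n\times_{\tP}\bK_1]
=[\bV_1^{n+1}]+(h_1-\delta)^n\cap[\bK_1^{n+1}].$$
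Over $\bK_1^n$ the morphism $\pr$ is smooth with excess bundle $H_1$, so
$\pr^![\bK_1^n]=h_1\cap[\bK_1^{n+1}]$. Theorem~\ref{formal}(3) and the recursion for $a_n$ complete
the induction.
\end{proof}

\begin{prop}\label{split}
We have
$$N_1(d)_Q=\int_{\tX_{\pri}}e(V_5)
+\int_{\tG}e(K_5)\Bigl\{\frac{(1+h_1)^5}{(1+h_5)(1+\delta)}\Bigr\}_3 .$$
\end{prop}

\begin{proof}
The class of the zero section of $\tS_5$ is $e(V_5)\cap[\bV_5]$, and it pushes forward to the class
of the zero section of $\cS_5$. By Proposition~\ref{zero}, Theorem~\ref{formal}(1) and \eqref{two},
\begin{equation}\label{key}
N_1(d)_Q=\deg\ e(V_5)\cap\bigl(W^![\tS_5]-W^![\bK_5]\bigr).
\end{equation}

The morphism $\tS_5\to\tP$ is lci of the expected relative dimension $5d$. So $[\tS_5]$ is the
virtual pullback of $[\tP]$, and Theorem~\ref{formal}(3) gives $W^![\tS_5]=\tau^![\tP]$. This class
was computed in Lemma~\ref{ambient}.

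The preimage of $\bK_5$ under $W$ is $\tG$. Both $\tG$ and $\bK_5$ are smooth over $D$, so
$\tG\to\bK_5$ is lci, with tangent complex of class $5K_1-K_5$. The virtual tangent complex has class
$5(K_1-H_1)-(K_5-H_5)$. The excess bundle therefore has class $5H_1-H_5$ and rank four, and
Lemma~\ref{excess} gives
$$W^![\bK_5]=\Bigl\{\frac{(1+h_1)^5}{1+h_5}\Bigr\}_4\cap[\tG].$$
Subtracting, we find
$$W^![\tS_5]-W^![\bK_5]=[\tX_{\pri}]
+(h_5-\delta)\Bigl\{\frac{(1+h_1)^5}{(1+h_5)(1+\delta)}\Bigr\}_3\cap[\tG].$$
Substitute this into \eqref{key}, and note that $e(V_5)(h_5-\delta)=e(K_5)$ on $D$ by \eqref{VKH}.
\end{proof}

We now sort the second integral by the degrees of the tails. Let $\beta\in A_{5d+1}\cG$ be the
pushforward of
$$\Bigl\{\frac{(1+h_1)^5}{(1+h_5)(1+\delta)}\Bigr\}_3\cap[\tG].$$
For a partition $\mu=(d_1,\dots,d_\ell)$ of $d$, use the evaluation maps to form
$$\cB_\mu=\barM_{0,1}(\Pf,d_1)\times_{\Pf}\dots\times_{\Pf}\barM_{0,1}(\Pf,d_\ell).$$
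Attaching $\ell$ tails to a contracted genus one curve defines a finite morphism
$$\gamma_\mu:\barM_{1,\ell}\times\cB_\mu\longrightarrow\cG.$$
Every tail of a stable map has positive degree, so the images of the $\gamma_\mu$ cover $\cG$.
As our coefficients are rational, we can choose classes $\beta_\mu$ of dimension $5d+1$ with
$\beta=\sum_\mu\gamma_{\mu*}\beta_\mu$. The bundle $K_5$ is defined on $\cG$, so
Proposition~\ref{split} becomes
\begin{equation}\label{sum}
N_1(d)_Q=\int_{\tX_{\pri}}e(V_5)+\sum_{\mu\vdash d}\int_{\beta_\mu}e(K_5).
\end{equation}

\begin{prop}\label{prop1}
The first term of \eqref{sum} equals $N_1(d)_Q^{\red}$.
\end{prop}

\begin{prop}\label{prop2}
If $\mu$ has at least two parts, then $\int_{\beta_\mu}e(K_5)=0$.
\end{prop}

\begin{prop}\label{prop3}
The remaining term is $\int_{\beta_{(d)}}e(K_5)=\frac1{12}N_0(d)_Q$.
\end{prop}

Theorem~\ref{main} follows from \eqref{sum} and these three statements, which we prove in turn.

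\section{Contribution from the primary component}\label{s-pri}

\begin{proof}[Proof of Proposition~\ref{prop1}]
Let $\cX^\circ\subset\cX$ be the locus of maps with smooth domain. It is disjoint from $\cG$. The stack
$\tX_{\pri}$ is closed in $\tX$, hence projective over $\cX$. It is also open in the integral stack
$\bV_1^5$, so it is reduced and contains $\cX^\circ$ as a dense open substack. Thus it is a proper
birational model of the primary component. (Both are empty if $d=1$.) Since $\tX_{\pri}$ is flat over
$\tP$, the sheaf $\pi_*f^*\cO(5)$ on it is $V_5$. By \eqref{diag}, the fibers of $V_5$ inject into
the spaces $H^0(C,f^*\cO(5))$. So $\tX_{\pri}$ has the two properties stated before
Definition~\ref{def-red}.

It remains to see that these properties determine the integral. Let $Y$ be the reduced closure of
$\cX^\circ$ in $\tX_{\pri}\times_\cX\widehat\cX$. It is proper and birational over both factors.
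Represent $R\pi_*f^*\cO(5)$ on $\cX$ by a map of vector bundles $F_0\to F_1$. Then $V_5$ and
$\widehat V$ pull back to subbundles of $F_0|_Y$. They agree over the dense open substack
$\cX^\circ$, so they are equal. The projection formula gives
$\int_{\tX_{\pri}}e(V_5)=\int_{\widehat\cX}e(\widehat V)$.
\end{proof}

\section{Proof of Proposition~\ref{prop2}}\label{s-many}

Consider a stable map glued from a point of $\barM_{1,\ell}\times\cB_\mu$. A section of $f^*\cO(5)$
is constant on the contracted genus one curve. So it amounts to a section on each of the $\ell$ genus
zero curves, all taking the same value at the marked points. Hence $\gamma_\mu^*K_5$ is the pullback
of a vector bundle on $\cB_\mu$, namely the fiber product of the bundles $\EE_{0,d_i}$ over their
common quotient $\mathrm{ev}^*\cO(5)$.

By the projection formula, $\int_{\beta_\mu}e(K_5)$ depends only on the image of $\beta_\mu$ in
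$A_{5d+1}\cB_\mu$. The evaluation maps are smooth because $\Pf$ is homogeneous, so
$$\dim\cB_\mu=\sum_{i=1}^\ell(5d_i+2)-4(\ell-1)=5d+4-2\ell.$$
For $\ell\ge2$ this is at most $5d$, and $A_{5d+1}\cB_\mu=0$. \qed

\section{Proof of Proposition~\ref{prop3}}\label{s-one}

Consider the forgetful morphism
$$\rho:\barM_{1,1}\times\barM_{0,1}(\Pf,d)\longrightarrow\barM_0(\Pf,d).$$
By Section~\ref{s-many}, $\gamma_{(d)}^*K_5=\rho^*\EE_{0,d}$. The target of $\rho$ is irreducible of
dimension $5d+1$, so $\rho_*\beta_{(d)}=\kappa\,[\barM_0(\Pf,d)]$ for some $\kappa\in\QQ$. By
\eqref{hyper},
$$\int_{\beta_{(d)}}e(K_5)=\kappa\,N_0(d)_Q.$$
We compute $\kappa$ over the open substack $\cB^\circ\subset\barM_0(\Pf,d)$ of maps with smooth
domain.

Let $\cG^\circ\subset\cG$ be the open substack of maps whose domain has just two components, $E$ and
$R$, meeting at a node $q$. By Proposition~\ref{jump}(3), in any family in $\cG^\circ$ this node
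persists and $L$ is trivial on the genus one side, so that the map is constant there. Thus
$\gamma_{(d)}$ restricts to an isomorphism of stacks from
$\gamma_{(d)}^{-1}(\cG^\circ)=\rho^{-1}(\cB^\circ)$ to $\cG^\circ$. The images of the other
$\gamma_\mu$ miss $\cG^\circ$, so $\beta_{(d)}$ and $\beta$ agree on $\cG^\circ$.

By Proposition~\ref{jump}(3) again, along the image of $\cG^\circ$ the substack $\cZ$ has a normal
bundle $\cN$ of rank two. Deforming $L|_E$ and smoothing the node give an exact sequence
$$0\longrightarrow H^1(\cO_E)\longrightarrow\cN\longrightarrow T_qE\otimes T_qR\longrightarrow0.$$
Over $\cG^\circ$ we have $\tG=\PP(\cN)$, and $\cO(D)$ restricts to $\cO(-1)$. So $1/(1+\delta)$
pushes forward to the Segre class $1/c(\cN)$, and
$$\beta|_{\cG^\circ}=\Bigl\{\frac{(1+h_1)^5}{(1+h_5)\,c(\cN)}\Bigr\}_2\cap[\cG^\circ].$$

The morphism $\rho$ is smooth and proper over $\cB^\circ$. Its fiber over $f:\PP^1\to\Pf$ is
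$\barM_{1,1}\times\PP^1$, where the second factor records the position of $q$ on $R$. Therefore
$$\kappa=\int_{\barM_{1,1}\times\PP^1}\frac{(1+h_1)^5}{(1+h_5)\,c(\cN)}.$$
Let $\lambda$ be the Hodge class on $\barM_{1,1}$ and $\xi$ the point class on $\PP^1$. Then
$\lambda^2=\xi^2=0$ and $\int\lambda\xi=\frac1{24}$. Both $H^1(\cO_E)$ and $T_qE$ are dual to the
Hodge bundle, and restriction to $E$ identifies $H_k$ with $H^1(\cO_E)\otimes f^*\cO(k)|_q$. With
$\alpha=1-\lambda$, this gives
$$1+h_k=\alpha+kd\,\xi,\qquad c(\cN)=\alpha(\alpha+2\xi).$$
Since $(\alpha+d\xi)^5=\alpha^4(\alpha+5d\xi)$, the integrand is
$$\frac{\alpha^3}{\alpha+2\xi}=\alpha^2-2\alpha\xi=1-2\lambda-2\xi+2\lambda\xi.$$
Hence $\kappa=\frac2{24}=\frac1{12}$. This proves Proposition~\ref{prop3}, and with it
Theorem~\ref{main}. \qed

\end{document}
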